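\documentclass[11pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\title{An elementary proof of the classification of\\
linearly compact simple Nambu-Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\N{\mathcal{N}}
\def\m{\mathfrak{m}}
\def\g{\mathfrak{g}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Cantarini--Kac classification of
simple linearly compact (generalized) $n$-Nambu-Poisson algebras for $n>2$.
It consists of a computation of the bracket at one point and a Taylor expansion
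around that point. It uses no superalgebras and no earlier classification.
\end{abstract}

\section*{Introduction}
The Jacobian determinant
\begin{equation}\label{jac}
\{f_1,\dots,f_n\}=\det(\partial_if_j)_{i,j=1}^n,
\qquad \partial_i=\partial/\partial x_i,
\end{equation}
plays the role of the Poisson bracket in Nambu's mechanics with $n-1$
Hamiltonians \cite{N}. It is skew-symmetric, it is a derivation in each
argument, and, as Filippov showed \cite{F}, it satisfies the Filippov-Jacobi
identity
\begin{equation}\label{FJ}
\{c,\{f_1,\dots,f_n\}\}=\sum_{i=1}^n\{f_1,\dots,\{c,f_i\},\dots,f_n\},
\qquad c=(c_1,\dots,c_{n-1}).
\end{equation}
Takhtajan \cite{T} took these three properties as the axioms of an
$n$-Nambu-Poisson algebra. The simple linearly compact algebras of this kind
were determined by Cantarini and Kac \cite{CK}.

\begin{theorem}\label{T1}
Let $n>2$. Up to isomorphism, the only simple linearly compact
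$n$-Nambu-Poisson algebra is the $n$-Nambu algebra, that is,
$\F[[x_1,\dots,x_n]]$ with the bracket (\ref{jac}).
\end{theorem}

If the bracket is allowed to be an arbitrary first order differential operator
in each argument, one speaks of a generalized $n$-Nambu-Poisson algebra. An
example is the $n$-Dzhumadildaev algebra \cite{D}, namely
$\F[[x_1,\dots,x_{n-1}]]$ with the bracket
\begin{equation}\label{dzh}
W(f_1,\dots,f_n)=\det\begin{pmatrix}
f_1&\dots&f_n\\
\partial_1f_1&\dots&\partial_1f_n\\
\vdots&&\vdots\\
\partial_{n-1}f_1&\dots&\partial_{n-1}f_n
\end{pmatrix}.
\end{equation}
The second main result of \cite{CK} covers this larger class.

\begin{theorem}\label{T2}
Let $n>2$. Up to gauge equivalence (Remark \ref{gauge}), the only simple
linearly compact generalized $n$-Nambu-Poisson algebras are the $n$-Nambu
algebra and the $n$-Dzhumadildaev algebra.
\end{theorem}

The proof in \cite{CK} encodes the algebra as a graded odd generalized Poisson
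superalgebra with a distinguished element. It then invokes the classification
of simple linearly compact superalgebras of this type \cite{CKrigid}, which
rests on that of simple linearly compact Lie superalgebras \cite{K}, and finds
the possible distinguished elements case by case.

Here both theorems are derived directly from the axioms. We evaluate the bracket
at a point, that is, modulo an open maximal ideal, and show that the resulting
skew-symmetric form is decomposable (Section \ref{point}). It follows that Taylor
expansion along $n$ or $n-1$ inner derivations identifies the algebra with a
power series ring (Section \ref{main}). With so few variables the bracket is,
after a gauge transformation, a multiple of (\ref{jac}) or (\ref{dzh}), and the
factor is easily removed (Section \ref{final}).

The closest earlier work, besides \cite{CK}, concerns smooth manifolds. There,
decomposability of Nambu-Poisson tensors was proved by Alekseevsky and Guha
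\cite{AG} and by Gautheron \cite{G}. Local normal forms for generalized brackets
were obtained by Marmo, Vilasi and Vinogradov \cite{MVV} and, with shorter
proofs, by Grabowski and Marmo \cite{GM}. Proposition \ref{rank} is the pointwise
counterpart of these results, and the device of substituting a product into
(\ref{FJ}) goes back to \cite{T}. The expansion along ordered monomials is
borrowed from Blattner's proof \cite{B} of the Guillemin--Sternberg realization
theorem \cite{GS}; see also \cite{Dr}. A Taylor map for commuting derivations
appears in the recent paper of Camacho, Cao, Omirov and Tan \cite{CCOT}, who embed
the $n$-Lie algebra underlying any simple generalized $n$-Nambu-Poisson algebra
into a formal Jacobian algebra over an extension field.

None of these results is assumed below. Compared with the Darboux-type arguments
of \cite{MVV,GM}, the saving comes from expanding along the inner derivations
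themselves, zero order terms included, without making them commute.
Decomposability is then needed at only one point, no Frobenius theorem is
required, and the same formula that gives the coordinates also gives the gauge
transformation to the Nambu algebra.

The ground field $\F$ is assumed algebraically closed and of characteristic zero.

\section{Linearly compact Nambu-Poisson algebras}
\begin{definition}
Let $\N$ be a commutative associative algebra with $1$, equipped with a
skew-symmetric $n$-linear bracket satisfying (\ref{FJ}). It is a generalized
$n$-Nambu-Poisson algebra if each operator $D=\ad c=\{c_1,\dots,c_{n-1},\cdot\}$
satisfies
\begin{equation}\label{leib}
D(fg)=D(f)g+fD(g)-D(1)fg,
\end{equation}
and an $n$-Nambu-Poisson algebra if moreover $D(1)=0$ for all such $D$.
\end{definition}

We write $\g$ for the linear span of the operators $\ad c$. By (\ref{FJ}),
\[
[\ad c,\ad(b_1,\dots,b_{n-1})]=\sum_i\ad(b_1,\dots,\{c,b_i\},\dots,b_{n-1}),
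\]
so $\g$ is a Lie algebra.

\begin{remark}\label{gauge}\em
For a unit $\varphi\in\N$, let $\N^\varphi$ be the same associative algebra with
the bracket
\[
\{f_1,\dots,f_n\}^\varphi=\varphi^{-1}\{\varphi f_1,\dots,\varphi f_n\}.
\]
This is again a generalized $n$-Nambu-Poisson algebra. Indeed, (\ref{FJ}) is
transported by the linear bijection $f\mapsto\varphi f$, while (\ref{leib}) says
that $D$ is a derivation plus a multiplication operator, a property preserved by
conjugation with $\varphi$. Algebras isomorphic to some $\N^\varphi$ are called
{\it gauge equivalent} to $\N$.
\end{remark}

A topological vector space is {\it linearly compact} if it is isomorphic to a
product of copies of the discrete field $\F$. We use two standard facts
\cite[\S10]{Ko}. In such a space the open subspaces form a base of neighbourhoods
of $0$, and they are closed and of finite codimension. A continuous linear map
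between two such spaces has closed image, and is a homeomorphism if it is
bijective.

The algebra $\N$ is linearly compact if its underlying space is, and both
operations are continuous. It is {\it simple} if its bracket is nonzero and its
only closed $\g$-stable associative ideals are $0$ and $\N$. (Algebras that are
simple without regard to the topology are thus included.) From now on $n>2$ and
$\N$ is a simple linearly compact generalized $n$-Nambu-Poisson algebra.

\begin{lemma}\label{eps}
There is a continuous homomorphism of unital associative algebras
$\eps:\N\to\F$ such that the form
$\omega(f_1,\dots,f_n)=\eps(\{f_1,\dots,f_n\})$ is nonzero.
\end{lemma}
{\bf Proof.} Choose open subspaces $U,V$ with $1\notin U$ and $VV\subset U$, and
write $\N=V+\F e_1+\dots+\F e_s$. The subspace
$V'=\{v\in V\mid e_1v,\dots,e_sv\in U\}$ is open, and $\N V'\subset U$. Hence
$V'$ lies in a maximal associative ideal $\m$. This ideal is open, so it has
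finite codimension and $\N/\m=\F$. Let $\eps$ be the quotient map. If $\omega=0$,
then $\m$ is $\g$-stable, so $\m=0$ and $\N=\F$. The bracket is then zero, a
contradiction. \hfill$\Box$

\section{The bracket at a point}\label{point}
Fix $\eps$ as in Lemma \ref{eps} and let $\m=\ker\eps$, so that
$\N=\F1\oplus\m$. We choose elements $a_1,\dots,a_n$ with
$\omega(a_1,\dots,a_n)=1$, and an integer $r$, as follows.
\begin{itemize}
\item[(A)] If the restriction of $\omega$ to $\m$ is nonzero, take
$a_1,\dots,a_n\in\m$ and $r=n$.
\item[(B)] Otherwise take $a_1,\dots,a_{n-1}\in\m$, $a_n=1$ and $r=n-1$.
\end{itemize}
Define operators $D_i\in\g$, linear forms $\lambda_i$ and a subspace $K$ by
\[
D_if=\{a_1,\dots,a_{i-1},f,a_{i+1},\dots,a_n\},\qquad
\lambda_i=\eps\circ D_i,\qquad K=\bigcap_{i=1}^n\ker\lambda_i.
\]
Since $\lambda_i(a_j)=\delta_{ij}$, we have
$\N=\F a_1\oplus\dots\oplus\F a_n\oplus K$.

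\begin{proposition}\label{rank}
The form $\omega$ vanishes whenever one of its arguments lies in $K$.
\end{proposition}
{\bf Proof.} {\it Case} (A). By (\ref{leib}), $\omega$ vanishes if one of its
arguments lies in $\m^2$. Let $a,b\in\m$ and let $c$ be an $(n-2)$-tuple of
elements of $\N$. Again by (\ref{leib}), the element $\{ab,c,f\}$ lies in $\m$
and is congruent modulo $\m^2$ to
\[
Tf=\omega(b,c,f)\,a+\omega(a,c,f)\,b.
\]
Applying $\eps$ to the identity (\ref{FJ}) for the tuple $(ab,c)$, we obtain
\begin{equation}\label{inv}
\sum_{k=1}^n\omega(f_1,\dots,Tf_k,\dots,f_n)=0.
\end{equation}

First take $a=a_i$ and $b=a_j$ with $i\ne j$, and let $c$ consist of the
remaining $a_k$. Then $Tf=\pm(\lambda_i(f)a_i-\lambda_j(f)a_j)$. Consider an
$n$-tuple made up of distinct $a_k$ and of elements of $K$, with entries of both
kinds. It contains some $a_i$ and omits some $a_j$. The corresponding $T$ sends
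$a_i$ to $\pm a_i$ and kills the other entries, so $\omega$ vanishes on this
tuple by (\ref{inv}). By multilinearity,
\begin{equation}\label{mixed}
\omega(a_i,v,f_3,\dots,f_n)=0
\qquad(1\le i\le n,\ v\in K,\ f_3,\dots,f_n\in\N).
\end{equation}

It remains to show that $\omega(v_1,\dots,v_n)=0$ for $v_1,\dots,v_n\in K$.
Exchanging $v_1$ with $v_2$, or subtracting from it a multiple of $v_2$, we may
assume that $v_1\in\m$. Take $a=a_1$, $b=v_1$ and $c=(v_2,\dots,v_{n-1})$. Since
$n>2$, the tuple $c$ is nonempty, so (\ref{mixed}) gives
$Tf=\omega(v_1,\dots,v_{n-1},f)\,a_1$ and $Ta_j=0$ for all $j$. For the tuple
$(v_n,a_2,\dots,a_n)$, equation (\ref{inv}) now reads $\omega(v_1,\dots,v_n)=0$.

\medskip\noindent
{\it Case} (B). Here, if $n-1$ arguments of $\omega$ lie in $\m$, the remaining
argument $f$ may be replaced by $\eps(f)1$. In particular $\lambda_n=\eps$ and
$K\subset\m$. Let $v\in K$ and let $c$ be any $(n-1)$-tuple. Expanding
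$\{c,\{a_1,\dots,a_{n-1},v\}\}$ by (\ref{FJ}) and applying $\eps$, we get
\[
\omega(c,D_nv)=\sum_{i=1}^{n-1}\omega(a_1,\dots,\{c,a_i\},\dots,a_{n-1},v)
+\lambda_n(\{c,v\}).
\]
In the $i$-th summand we may replace $\{c,a_i\}$ by $\omega(c,a_i)1$, which turns
it into $-\omega(c,a_i)\lambda_i(v)=0$. Hence
\begin{equation}\label{euler}
\omega(c,D_nv)=\omega(c,v)\qquad(v\in K).
\end{equation}

Now let $f=(f_1,\dots,f_{n-1})$ have $k\ge1$ entries in $K$ and its other entries
among $a_1,\dots,a_{n-1}$, which are killed by $D_n$. Expand $D_n\{f,1\}$ by
(\ref{FJ}) and apply $\eps$. By (\ref{euler}) and $\eps\circ D_n=\eps$,
\[
\omega(f,1)=k\,\omega(f,1)+\omega(f,D_n1)=(k+1)\,\omega(f,1).
\]
So $\omega(f,1)=0$. Since $\omega$ also vanishes when all its arguments lie in
$\m$, the proposition follows by multilinearity. \hfill$\Box$

\section{The main construction}\label{main}
We define the Taylor series of $f\in\N$ by
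\begin{equation}\label{taylor}
\tau(f)=\eps\bigl(e^{x_rD_r}\cdots e^{x_1D_1}f\bigr)
=\sum_{\alpha\in\Z_+^r}\eps(D_r^{\alpha_r}\cdots D_1^{\alpha_1}f)\,
\frac{x^\alpha}{\alpha!}\ \in\ \F[[x_1,\dots,x_r]].
\end{equation}
The map $\tau$ is linear, and it is continuous because each coefficient is. The
constant term of $\tau(f)$ is $\eps(f)$, so $\tau(1)$ is invertible.

\begin{lemma}\label{stable}
Suppose that $\tau(f)=0$, or that we are in case {\rm(A)} and $\tau(f)$ is
constant. Then $\tau(Df)=0$ for all $D\in\g$.
\end{lemma}
{\bf Proof.} Since $\eps\circ D_n=\eps$ in case (B), either hypothesis gives
\begin{equation}\label{ordered}
\eps(D_n^{\alpha_n}\cdots D_1^{\alpha_1}f)=0
\qquad\mbox{for all nonzero }\alpha\in\Z_+^n.
\end{equation}
For $D\in\g$, the form $\eps\circ D$ vanishes on $K$ by Proposition \ref{rank},
so it is a linear combination of the $\lambda_i$. Thus
\[
\g=\g_0+\F D_1+\dots+\F D_n,\qquad\mbox{where }
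\g_0=\{D\in\g\mid\eps\circ D=0\}.
\]

We claim that $\eps(Pf)=0$ for every product $P$ of $k\ge1$ elements of $\g$, and
argue by induction on $k$. We may assume that each factor lies in $\g_0$ or is
one of the $D_i$. Exchanging two adjacent factors changes $P$ by a product of
$k-1\ge1$ elements of $\g$, so by induction $\eps(Pf)$ does not depend on the
order of the factors. If some factor lies in $\g_0$, move it to the far left,
where $\eps$ kills it. Otherwise arrange the factors as in (\ref{ordered}). This
proves the claim. Every coefficient of $\tau(Df)$ is a multiple of some
$\eps(Pf)$, so the lemma follows. \hfill$\Box$

\begin{proposition}\label{iso}
The map $\sigma(f)=\tau(f)/\tau(1)$ is an isomorphism of topological associative
algebras $\N\to\F[[x_1,\dots,x_r]]$. In case {\rm(A)} there is a unit
$\varphi\in\N$ with $\{\varphi,\N,\dots,\N\}=0$.
\end{proposition}
{\bf Proof.} Put $X_if=D_if-D_i(1)f$. By (\ref{leib}),
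$D_i(fg)=X_i(f)g+fD_i(g)$, and the binomial formula gives
$e^{x_iD_i}(fg)=(e^{x_iX_i}f)(e^{x_iD_i}g)$. Therefore
\[
\tau(fg)=\eps\bigl(e^{x_rX_r}\cdots e^{x_1X_1}f\bigr)\,\tau(g).
\]
Setting $g=1$ shows that the first factor on the right is $\sigma(f)$. Dividing
by $\tau(1)$, we find that $\sigma$ is a continuous unital homomorphism.

Its kernel is a proper closed ideal, and it is $\g$-stable by Lemma
\ref{stable}, so it is zero. For $j\le r$ we have $\eps(a_j)=0$ and
$\lambda_i(a_j)=\delta_{ij}$, whence
\[
\sigma(a_j)=x_j+\mbox{terms of degree at least }2.
\]
Polynomials in these series approximate any power series to any order. The image
of $\sigma$ is thus dense. By linear compactness it is closed, so $\sigma$ is
bijective, and hence a homeomorphism.

The unit $\varphi=\sigma^{-1}(1/\tau(1))$ satisfies $\tau(\varphi)=1$. In case
(A), Lemma \ref{stable} gives $\tau(D\varphi)=0$, hence $D\varphi=0$, for all
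$D\in\g$. \hfill$\Box$

\section{The classification theorem}\label{final}
{\bf Proof of Theorems \ref{T1} and \ref{T2}.} Use $\sigma$ to identify $\N$ with
$\F[[x_1,\dots,x_r]]$, so that $\eps$ becomes evaluation at $0$. A continuous
operator satisfying (\ref{leib}) is determined by its values on
$1,x_1,\dots,x_r$. Hence a continuous skew-symmetric bracket satisfying
(\ref{leib}) is determined by its values on $n$-tuples of distinct elements from
this list.

In case (B) there is only one such tuple up to order. The bracket is therefore
$hW$, where $W$ is given by (\ref{dzh}) and $h=\{1,x_1,\dots,x_{n-1}\}$. Since
$\omega\ne0$, we have $h(0)\ne0$, so there is a unit $\psi$ with $\psi^{n-1}h=1$.
Row operations give $W(\psi f_1,\dots,\psi f_n)=\psi^nW(f_1,\dots,f_n)$. Thus
$\N^\psi$ has the bracket $\psi^{n-1}hW=W$, and it is the $n$-Dzhumadildaev
algebra.

In case (A), take $\varphi$ as in Proposition \ref{iso}. The bracket of
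$\N^\varphi$ vanishes when one argument is $1$, so
\[
\{f_1,\dots,f_n\}^\varphi=h\det(\partial_if_j),
\qquad h=\{x_1,\dots,x_n\}^\varphi.
\]
Again $h(0)\ne0$, because $\omega\ne0$. We remove $h$ by the usual substitution
(used also in \cite[Remark 6.1]{CK})
\[
y_1=\int_0^{x_1}h(t,x_2,\dots,x_n)^{-1}\,dt,\qquad y_i=x_i\quad(i>1).
\]
Its Jacobian is the unit $h^{-1}$, so $\N=\F[[y_1,\dots,y_n]]$, and the chain
rule gives $\{f_1,\dots,f_n\}^\varphi=\det(\partial f_j/\partial y_i)$. Thus
$\N^\varphi$ is isomorphic to the $n$-Nambu algebra.

If $\N$ is an $n$-Nambu-Poisson algebra, then $\{1,\N,\dots,\N\}=0$. This
excludes case (B) and allows the choice $\varphi=1$ in case (A), so $\N$ itself
is isomorphic to the $n$-Nambu algebra.

Finally, the two model algebras are indeed simple: in each of them $\g$ contains
all the $\partial_i$, so a nonzero $\g$-stable ideal contains a unit.
\hfill$\Box$

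\begin{thebibliography}{99}
\bibitem{AG} D.~Alekseevsky, P.~Guha, {\em On decomposability of Nambu-Poisson
tensor}, Acta Math. Univ. Comenianae {\bf 65} (1996), 1--9.

\bibitem{B} R.~J.~Blattner, {\em Induced and produced representations of Lie
algebras}, Trans. Amer. Math. Soc. {\bf 144} (1969), 457--474.

\bibitem{CCOT} L.~M.~Camacho, X.~Cao, B.~A.~Omirov, Y.~Tan, {\em Embeddings of
simple $n$-Lie algebras into derived central quotients of Cantarini--Kac algebras
of type $S$}, arXiv:2612.03345.

\bibitem{CKrigid} N.~Cantarini, V.~G.~Kac, {\em Classification of linearly
compact simple rigid superalgebras}, Int. Math. Res. Not. (2010);
arXiv:0909.3100.

\bibitem{CK} N.~Cantarini, V.~G.~Kac, {\em Classification of linearly compact
simple Nambu-Poisson algebras}, J. Math. Phys. {\bf 57} (2016), 051701;
arXiv:1511.04957.

\bibitem{Dr} J.~Draisma, {\em Transitive Lie algebras of vector fields: an
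overview}, arXiv:1107.2836.

\bibitem{D} A.~S.~Dzhumadil'daev, {\em Identities and derivations for Jacobian
algebras}, Contemp. Math. {\bf 315} (2002), 245--278.

\bibitem{F} V.~T.~Filippov, {\em $n$-Lie algebras}, Siberian Math. J. {\bf 26}
(1985), 879--891.

\bibitem{G} Ph.~Gautheron, {\em Some remarks concerning Nambu mechanics}, Lett.
Math. Phys. {\bf 37} (1996), 103--116.

\bibitem{GM} J.~Grabowski, G.~Marmo, {\em Remarks on Nambu-Poisson and
Nambu-Jacobi brackets}, J. Phys. A {\bf 32} (1999); arXiv:math/9902128.

\bibitem{GS} V.~Guillemin, S.~Sternberg, {\em An algebraic model of transitive
differential geometry}, Bull. Amer. Math. Soc. {\bf 70} (1964), 16--47.

\bibitem{K} V.~G.~Kac, {\em Classification of infinite-dimensional simple
linearly compact Lie superalgebras}, Adv. Math. {\bf 139} (1998), 1--55.

\bibitem{Ko} G.~K\"othe, {\em Topological Vector Spaces I}, Springer, 1969.

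\bibitem{MVV} G.~Marmo, G.~Vilasi, A.~M.~Vinogradov, {\em The local structure of
$n$-Poisson and $n$-Jacobi manifolds}, J. Geom. Phys. {\bf 25} (1998);
arXiv:physics/9709046.

\bibitem{N} Y.~Nambu, {\em Generalized Hamiltonian dynamics}, Phys. Rev. D
{\bf 7} (1973), 2405--2412.

\bibitem{T} L.~Takhtajan, {\em On foundation of the generalized Nambu mechanics},
Comm. Math. Phys. {\bf 160} (1994), 295--315.
\end{thebibliography}
\end{document}
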